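\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand*{\p}{\mathbb{P}}
\newcommand*{\e}{\mathbb{E}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\ges}{\geqslant}
\newcommand*{\les}{\leqslant}
\newcommand*{\ulX}{\underline{X}}
\newcommand*{\mcF}{\mathcal{F}}
\newcommand*{\mbR}{\mathbb{R}}
\newcommand*{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of total domination]{A short proof of total domination for\\ transient reflecting processes in a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bivariate L\'evy process with negative mean escapes along one of the axes if it is reflected in the positive quadrant in directions that lean far enough outwards. Fomichov, Franceschi and Ivanovs proved that this happens almost surely, and that each axis has positive probability from every starting point. We give a short proof of their theorem under the same assumptions. One pathwise estimate bounds the probability of escape along a given axis from below by the tail of an explicit functional of the free process. All the assertions follow from this bound and L\'evy's zero--one law. The argument also applies to solutions of the Skorokhod problem that are not Markov, and it shows that escape is certain under half of the original non-degeneracy condition.
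\end{abstract}

\maketitle

\section{Introduction}
Oblique reflection in a quadrant describes two queues or two funds that interact whenever one of them is empty. The reflection can make such a system transient even when both components drift downwards. For the Brownian model, existence and uniqueness in law are due to~\cite{TW}, the recurrence classification is in~\cite{HR}, and a recent survey is~\cite{survey}. Escape along the axes for irreducible reflected random walks is studied in~\cite{IKR}.

This note concerns the basic theorem for L\'evy processes in that regime, due to Fomichov, Franceschi and Ivanovs~\cite[Theorem~1]{FFI} and restated as Theorem~\ref{thm:domination} below. It says that almost surely one component totally dominates the other, and that either can do so from any starting position. The invariance principle and the explicit Laplace transforms in~\cite{FFI} build on it, and are not revisited here.

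The only earlier proof known to us is the one in~\cite{FFI}, to which the survey~\cite[\S3.2]{survey} also refers. It first shows that the process reaches remote parts of the boundary. This takes an induction on the distance from the origin, with a sequence of regeneration times at each step and a separate argument at the corner. It then shows, by $\ve$--$T$ estimates, that from a remote point of one axis the other axis is probably never touched. Finally, the domination probabilities are squeezed between hitting probabilities.

Our proof does not steer the process along the boundary, nor keep it away from the other axis. We allow the first regulator to grow up to a fixed level $K$, and observe that it can pass this level only when the free process satisfies two linear inequalities. This yields, for all starting points including the corner, the bound
\[
\p_{(u,v)}\{\text{the first component dominates}\}\ges g_1(u-r_2v),
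\]
where $r_2$ is a reflection coefficient and $g_1$ is a strictly positive function increasing to~$1$. The theorem follows from it in a few lines.

Several ingredients come from earlier work. Seeking a contradiction at the first increase of a regulator, and concluding by the law of large numbers, is the method of~\cite[Lemma~3]{FFI}. It corresponds to $K=0$ in our Lemma~\ref{lem:path}. Repeating a favourable piece of path is an idea used in~\cite[Lemma~2]{FFI}. Passing from a uniformly positive chance of escape at the boundary to certain escape is a standard scheme; see~\cite{SV} for its use with competition processes. What we add is the level $K$ and the functional~\eqref{eq:eta}, which make the analysis of remote hitting unnecessary. No result of~\cite{FFI} is used.

Section~\ref{sec:def} describes the model and lists the three textbook facts that we need. The theorem is stated and proved in Section~\ref{sec:dom}. Section~\ref{sec:ext}, which is not needed for that proof, weakens the assumptions.

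\section{Definition of the model}
\label{sec:def}
\subsection{Skorokhod problem}
We work with a filtration $(\mcF_t)$ satisfying the usual conditions and an adapted c\`adl\`ag L\'evy process $X=(X_1,X_2)$ with $X(0)=0$. Fix $r_1,r_2>0$. A solution of the Skorokhod problem started at $(u,v)\in\mbR_+^2$ is a pair $(Y,L)$ of adapted c\`adl\`ag processes in $\mbR_+^2$ such that
\begin{equation}
\label{eq:definition}
\begin{split}
Y_1(t)&=u+X_1(t)+L_1(t)+r_2L_2(t),\\
Y_2(t)&=v+X_2(t)+r_1L_1(t)+L_2(t),
\end{split}
\end{equation}
where the regulators $L_i$ are non-decreasing, start at $0$, and satisfy
\begin{equation}
\label{eq:compl}
\int_0^\infty Y_i(t)\,\D L_i(t)=0,\qquad i=1,2.
\end{equation}

Solutions need not be unique. As in~\cite{FFI}, we suppose that a solution is given for each starting point, under a measure $\p_{(u,v)}$, and that $Y$ is strong Markov. Thus, for a finite stopping time $\sigma$, the conditional law of $Y(\sigma+\cdot)$ given $\mcF_\sigma$ is the law of $Y$ under $\p_{Y(\sigma)}$. We drop the subscript for events that involve only~$X$.

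\subsection{Basic properties}
Suppose that $X(1)$ has a finite mean $\mu$. The strong law of large numbers \cite[Theorem~36.5]{sato} states that
\begin{equation}
\label{eq:LLN}
X(t)/t\to\mu\quad\text{a.s.},\qquad t\to\infty.
\end{equation}
Next, $Y_2$ is the one-dimensional reflection of $v+X_2+r_1L_1$, so Skorokhod's lemma \cite[Proposition~IX.2.2]{asmussen} gives
\begin{equation}
\label{eq:L2}
L_2(t)=\sup_{0\les s\les t}\bigl(-v-X_2(s)-r_1L_1(s)\bigr)^+.
\end{equation}
Finally, L\'evy's zero--one law \cite[\S14.2]{williams} states that the conditional probability given $\mcF_n$ of an event in $\sigma(\bigcup_n\mcF_n)$ converges a.s.\ to the indicator of that event.

\section{Domination}
\label{sec:dom}
\subsection{The result}
Write $\ulX_j(t)=\inf_{0\les s\les t}X_j(s)$. The assumptions of~\cite{FFI} are
\begin{gather}
\label{A1}\tag{A1}
\e X(1)=(\mu_1,\mu_2),\qquad \mu_1<0,\quad \mu_2<0,\\
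\label{A2}\tag{A2}
r_1|\mu_1|>|\mu_2|,\qquad r_2|\mu_2|>|\mu_1|,\\
\label{A3}\tag{A3}
\p\{\exists\,t>0\colon\; X_i(t)>0,\; X_j(t)=\ulX_j(t)\}>0,\qquad (i,j)=(1,2),\;(2,1).
\end{gather}
The first two imply that $\kappa=r_1r_2-1$ and $\mu_1-r_2\mu_2$ are positive. The events of total domination are
\[
E_1=\{Y_1(t)\to\infty,\; Y_2(t)/Y_1(t)\to0\},\qquad
E_2=\{Y_2(t)\to\infty,\; Y_1(t)/Y_2(t)\to0\}.
\]
They are disjoint, and we put $p_i(u,v)=\p_{(u,v)}(E_i)$.

\begin{thm}[Total domination probabilities]
\label{thm:domination}
Assume \eqref{A1}, \eqref{A2} and~\eqref{A3}. Then every $(u,v)\in\mbR_+^2$ satisfies
\[
0<p_1(u,v)<1\qquad\text{and}\qquad p_1(u,v)+p_2(u,v)=1.
\]
Furthermore, $p_1(u,v)\to1$ as $u\to\infty$ with $v$ fixed, and $p_1(u,v)\to0$ as $v\to\infty$ with $u$ fixed.
\end{thm}

The proof rests on two lemmas about one random variable. For a constant $K\ges0$, set
\begin{equation}
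\label{eq:eta}
Z(t)=X_1(t)-r_2X_2(t-),\qquad \eta=\inf\{Z(t)\colon\; t>0,\; X_1(t)<-K\}.
\end{equation}
By right continuity, the infimum may be restricted to rational times and jump times of $X_2$, so $\eta$ is a measurable function of the path of $X$. The first lemma shows that a large value of $\eta$ forces $E_1$. The second shows that $\eta$ can be as large as we like.

\subsection{Proofs}

\begin{lem}
\label{lem:path}
Assume \eqref{A1} and~\eqref{A2}, and let $K\ges0$. On any path for which~\eqref{eq:LLN} holds and
\[
\eta>r_2v-u+\kappa K,
\]
we have $L_1(\infty)\les K$, and $E_1$ occurs.
\end{lem}

\begin{proof}
Suppose that $L_1(\infty)>K$. Take $k\in(K,L_1(\infty))$ and let $\tau=\inf\{t\colon L_1(t)>k\}$, so that $0<\tau<\infty$ and $L_1(\tau-)\les k\les L_1(\tau)$. The measure $\D L_1$ charges $[\tau,\tau+\delta]$ for every $\delta>0$, so \eqref{eq:compl} and right continuity give $Y_1(\tau)=0$. Hence, by~\eqref{eq:definition},
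\begin{align*}
0&=Y_1(\tau)\ges X_1(\tau)+k,\\
0&\ges Y_1(\tau)-r_2Y_2(\tau-)\\
&=u-r_2v+Z(\tau)+L_1(\tau)-r_1r_2L_1(\tau-)+r_2\bigl(L_2(\tau)-L_2(\tau-)\bigr)\\
&\ges u-r_2v+Z(\tau)-\kappa k.
\end{align*}
The first inequality gives $X_1(\tau)<-K$, and so $\eta\les Z(\tau)$. The second then gives $\eta\les r_2v-u+\kappa k$. Letting $k\downarrow K$ contradicts the hypothesis.

Thus $L_1$ is bounded by $K$, and \eqref{eq:LLN} and~\eqref{eq:L2} yield $L_2(t)/t\to-\mu_2$. By~\eqref{eq:definition}, we get $Y_1(t)/t\to\mu_1-r_2\mu_2>0$ and $Y_2(t)/t\to0$.
\end{proof}

\begin{lem}
\label{lem:eta}
Under \eqref{A1} and~\eqref{A2} we have $\eta>-\infty$ a.s.\ for every $K\ges0$. If \eqref{A3} also holds, then $K$ can be chosen so that $\p\{\eta>x\}>0$ for all $x\in\mbR$.
\end{lem}

\begin{proof}
The process $Z$ is bounded on bounded intervals, and $Z(t)/t\to\mu_1-r_2\mu_2>0$ a.s. So it is a.s.\ bounded below, which proves the first claim.

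At a time $t$ as in~\eqref{A3} with $(i,j)=(1,2)$ we have $X_2(t)\les0<X_1(t)$. Hence $X_1(t)>0$ and $X_1(t)-r_2X_2(t)>0$, and by right continuity both inequalities also hold at some rational time. By countable subadditivity, there are therefore constants $T,\ve,K>0$ for which the event
\[
B=\{X_1(T)\ges0,\quad X_1(T)-r_2X_2(T)\ges\ve,\quad \ulX_1(T)\ges-K\}
\]
has positive probability. Use this $K$, and define $Z'$ and $\eta'$ by~\eqref{eq:eta} from the process $X'(s)=X(T+s)-X(T)$. Then $\eta'$ is a copy of $\eta$ independent of $B$.

On $B$, every $t$ with $X_1(t)<-K$ has the form $T+s$ with $s>0$ and $X_1'(s)<-K$, and so
\[
Z(t)=X_1(T)-r_2X_2(T)+Z'(s)\ges\ve+\eta'.
\]
Thus $\eta\ges\ve+\eta'$ on $B$, which gives
\[
\p\{\eta>x+\ve\}\ges\p(B)\,\p\{\eta>x\},\qquad x\in\mbR.
\]
By the first claim the right-hand side is positive for some $x$. Iterating proves the second claim.
\end{proof}

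\begin{proof}[Proof of Theorem~\ref{thm:domination}]
Take $K$ from Lemma~\ref{lem:eta} and let $g_1(w)=\p\{\eta>\kappa K-w\}$. Define $g_2$ in the same way with the coordinates exchanged. By Lemma~\ref{lem:eta}, both functions are strictly positive on $\mbR$ and increase to $1$. By Lemma~\ref{lem:path},
\begin{equation}
\label{eq:bound}
p_1(u,v)\ges g_1(u-r_2v),\qquad p_2(u,v)\ges g_2(v-r_1u).
\end{equation}
Since $p_1+p_2\les1$, this proves $0<p_1<1$ and both limits.

It remains to show that $E=E_1\cup E_2$ is certain. Put $h=p_1+p_2$. By~\eqref{eq:bound}, we have $h\ges c=g_1(0)\wedge g_2(0)>0$ on both axes. The first time $\sigma$ at which $Y$ lies on an axis is a.s.\ finite, for otherwise $L\equiv0$ and $Y=(u,v)+X$ would leave the quadrant by~\eqref{eq:LLN}. As $E$ is invariant under time shifts, the strong Markov property gives
\[
h(u,v)=\e_{(u,v)}h(Y(\sigma))\ges c\qquad\text{for all }(u,v)\in\mbR_+^2.
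\]
Consequently $\p_{(u,v)}(E\mid\mcF_n)=h(Y(n))\ges c$ for every $n$. By L\'evy's zero--one law, the indicator of $E$ is a.s.\ at least $c$, so it equals $1$.
\end{proof}

\section{Extensions}
\label{sec:ext}
The bounds~\eqref{eq:bound} did not use the Markov property of $Y$, so they hold however the non-uniqueness in~\eqref{eq:definition} is resolved. Also, \eqref{A3} served only to produce the event $B$. For that it is enough to have
\begin{equation}
\label{eq:weak}
\p\{X_i(T)\ges0,\; X_i(T)>r_jX_j(T)\}>0\qquad\text{for some }T>0
\end{equation}
with $(i,j)=(1,2)$, and with $(i,j)=(2,1)$ for the other coordinate. One of these two conditions already makes domination certain.

\begin{prop}
\label{prop:general}
Assume \eqref{A1}, \eqref{A2}, and~\eqref{eq:weak} for at least one of the pairs $(i,j)=(1,2)$, $(2,1)$. Suppose that $X(t+\cdot)-X(t)$ is independent of $\mcF_t$ for every $t$. Then $E_1\cup E_2$ has probability one for every solution $(Y,L)$, whether or not $Y$ is Markov.
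\end{prop}

\begin{proof}
By symmetry, let $(i,j)=(1,2)$, so that $g_1>0$ as before. Define $g_2$ using $K=0$. It still increases to $1$, so $g_2(v_0)\ges1/2$ for some $v_0\ges0$. Every point $(x,y)$ on the axes satisfies $y-r_1x\ges v_0$ or $x-r_2y\ges-r_2v_0$, and therefore
\[
g_1(x-r_2y)\vee g_2(y-r_1x)\ges c=g_1(-r_2v_0)\wedge\tfrac12>0.
\]

Let $\sigma_n$ be the first time $t\ges n$ at which $Y$ lies on an axis. As above, it is an a.s.\ finite stopping time. The pair $Y(\sigma_n+\cdot)$, $L(\sigma_n+\cdot)-L(\sigma_n)$ satisfies \eqref{eq:definition} and~\eqref{eq:compl} with starting point $Y(\sigma_n)$ and free process $X(\sigma_n+\cdot)-X(\sigma_n)$. The latter is a copy of $X$ independent of $\mcF_{\sigma_n}$, by the strong Markov property of L\'evy processes \cite[Proposition~I.6]{bertoin}. Lemma~\ref{lem:path} thus gives $\p_{(u,v)}(E_1\cup E_2\mid\mcF_{\sigma_n})\ges c$. Since $\mcF_n\subset\mcF_{\sigma_n}$, the same bound holds given $\mcF_n$, and L\'evy's zero--one law completes the proof.
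\end{proof}

For example, let $X_i(t)=\mu_it+a_iW(t)$ with $a_i>0$ and a single standard Brownian motion $W$. This perfectly correlated model is excluded in~\cite{FFI}. If $|\mu_1|/a_1\ne|\mu_2|/a_2$, then $W(1)$ falls between these two numbers with positive probability, in which case $X_1(1)$ and $X_2(1)$ have opposite signs. So \eqref{eq:weak} holds for one pair, and Proposition~\ref{prop:general} applies under \eqref{A1} and~\eqref{A2}.

\end{document}
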